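\documentclass[11pt]{amsart}
\usepackage{fullpage,times,amsmath,amsthm,amssymb,url}

\newcommand{\calO}{\mathcal{O}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\fppf}{\mathrm{fppf}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Annihilating the cohomology of proper group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhatt proved that higher cohomology classes of finite flat commutative group schemes vanish on finite covers, and that those of abelian schemes vanish on proper covers. We obtain both results from one short Mayer--Vietoris induction, which applies to any proper commutative group scheme over any noetherian base. The argument uses no \'etale cohomology, no structure theory of group schemes, and no form of resolution of singularities. We also give an explicit affine surface showing that finite covers do not suffice for abelian schemes.
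\end{abstract}

\maketitle

\section{Introduction}

An fppf cohomology class of positive degree on a scheme $S$ always vanishes on some flat cover of $S$. When does it also vanish on a finite cover, or at least on a proper one? Bhatt \cite{Bhatt} answered this for finite flat group schemes and for abelian schemes. The purpose of this note is to give an elementary proof of his two theorems, in the following slightly stronger form.

\begin{theorem}
\label{thm:finite}
For a finite commutative group scheme $G$ over a noetherian scheme $S$, every class in $H^n_\fppf(S,G)$ with $n>0$ pulls back to zero along some finite surjection $T \to S$.
\end{theorem}

\begin{theorem}
\label{thm:proper}
For a proper commutative group scheme $G$ (for instance, an abelian scheme) over a noetherian scheme $S$, every class in $H^n_\fppf(S,G)$ with $n>0$ pulls back to zero along some proper surjection $T \to S$. On the other hand, there are a normal affine surface $S$ of finite type over $\C$, a complex elliptic curve $E$, and a class in $H^1_\fppf(S,E \times S)$ whose pullback along every finite surjection is non-zero.
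\end{theorem}

These statements contain \cite[Theorems 1.1 and 1.2]{Bhatt}, where $S$ is excellent and $G$ is finite flat or an abelian scheme. The first is the main input to Bhatt's proof of the Hochster--Huneke theorem on big Cohen--Macaulay algebras (see \cite[\S 5]{Bhatt}).

The proofs in \cite{Bhatt} have three stages. Raynaud's embedding of a finite flat group scheme in an abelian scheme and Grothendieck's comparison theorem for smooth groups lead from the fppf topology to the \'etale topology. A lemma of Gabber, Nagata compactification (in the proper case), and the \v{C}ech spectral sequence then lead to the Zariski topology. Finally, Zariski cohomology is killed by normalisation in the finite case. For abelian schemes it is killed by de Jong's alterations, together with an extension theorem for sections over a regular base.

Some shortcuts are known. B\'egueri's resolution by smooth affine groups \cite[2.2.1]{Begueri} can replace Raynaud's embedding, and Koll\'ar observed that the extension theorem follows from a result of Abhyankar (see \cite[Remark 4.5]{Bhatt}); both leave the other steps in place. The closest short argument that we know is \cite[Proposition 3.10]{BhattCM}, which proves \'etale acyclicity for normal schemes with algebraically closed function field by comparison with Zariski cohomology. It can be adapted to Theorem \ref{thm:finite} using Lemma \ref{lem:refine} below and a theorem on the cohomology of limits of schemes. It does not apply as it stands to abelian schemes, for which finite covers are not enough. The proof given here treats both theorems at once, with no limits, normalisations, spectral sequences, or comparison of cohomology theories. It quotes only two geometric results: the existence of quasi-sections of flat maps, and Zariski's main theorem.

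\subsubsection*{The proofs in outline:}
After a finite cover, a given class vanishes on each member of a finite Zariski cover. We merge these open sets two at a time. The obstruction to merging two of them is a class of one degree less on their intersection. If its degree is positive, we kill it by induction. If its degree is zero, it is a section of $G$ over an open set, and this section extends once we replace the base by its closure in $G$. The new base is finite over the old one if $G$ is finite, and proper if $G$ is proper. Closures of sections also appear in \cite[Propositions 3.2 and 4.2]{Bhatt}, in showing that over a good enough base \emph{all} rational sections extend. A single class requires only finitely many sections to extend, which is why we never need a normal or regular base.

\subsubsection*{Conventions}
Group schemes are commutative, and cohomology is taken on the big fppf site. For a group scheme $G$ over $X$ and an $X$-scheme $Y$, we write $H^n(Y,G)$ for $H^n(Y,G \times_X Y)$. Once a map $X' \to X$ has been chosen, a prime denotes base change along it. An \emph{alteration} is a proper, surjective, generically finite map of integral schemes; no regularity is required. Numbered references to \cite{Bhatt} are to the arXiv version of September 2011.

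\subsubsection*{Plan of this note}
In \S \ref{sec:covers} we refine flat covers by Zariski covers. Theorem \ref{thm:finite} and the first assertion of Theorem \ref{thm:proper} are proved together in \S \ref{sec:main}. The surface in Theorem \ref{thm:proper} is the subject of \S \ref{sec:example}.

\section{An observation about flat covers}
\label{sec:covers}

This section shows that a flat cover acquires Zariski local sections after a finite base change. For \'etale covers this is Gabber's observation (see \cite[Lemma 5]{Hoobler} and \cite[\S 2]{Bhatt}). The flat case is also known: see \cite[More on Morphisms, ``Application to the fppf topology'']{Stacks}, and compare the description of the points of the qfh topology in \cite{GabberKelly}. We give a direct proof from the following two standard facts.

\begin{enumerate}
\item[(Q)] If $V \to U$ is faithfully flat and locally of finite presentation, with $U$ noetherian, then there is a map $V_0 \to V$ from an affine scheme such that $V_0 \to U$ is faithfully flat and quasi-finite \cite[Corollaire 17.16.2]{EGA4}.
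\item[(Z)] A quasi-finite separated map to a noetherian scheme factors as an open immersion followed by a finite map \cite[Th\'eor\`eme 8.12.6]{EGA4}.
\end{enumerate}

\begin{lemma}
\label{lem:refine}
Let $U$ be a non-empty open subscheme of an integral noetherian scheme $X$, and let $V \to U$ be faithfully flat and locally of finite presentation. Then there is a finite surjection $X' \to X$, with $X'$ integral, such that $U'$ is a finite union of open subschemes $U_i$ for which $U_i \to U$ factors through $V$.
\end{lemma}

\begin{proof}
By (Q), we may assume that $V$ is affine and quasi-finite over $U$. By (Z), it is then an open subscheme of a finite $X$-scheme $W$. Let $\Omega$ be an algebraic closure of the function field of $X$, and let $v_1,\dots,v_r$ be all the $X$-maps $\Spec(\Omega) \to V$. Define $X'$ to be the reduced closure of the image of
\[ \xi = (v_1,\dots,v_r) : \Spec(\Omega) \to W \times_X \cdots \times_X W. \]
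Then $X'$ is integral, and $X' \to X$ is finite and dominant, hence surjective. Let $p_i : X' \to W$ be the projections, and put $U_i = p_i^{-1}(V) \subset U'$. It remains to see that the $U_i$ cover $U'$.

The graphs of the $p_i$ are closed in $W' = W \times_X X'$. Their union contains the generic fibre of $V' \to X'$, because the points of the geometric generic fibre are the $(v_i,\xi) = (p_i \circ \xi,\xi)$. As $V' \to X'$ is flat, its generic fibre is dense in $V'$, so the union of the graphs contains all of $V'$. Now any $u \in U'$ lifts to a point of $V'$. This point lies on the graph of some $p_i$, and then $p_i(u) \in V$.
\end{proof}

\section{The theorem for proper commutative group schemes}
\label{sec:main}

We now prove the two annihilation statements. The properness or finiteness of the coefficients enters only through the next lemma.

\begin{lemma}
\label{lem:extend}
Let $G$ be a proper group scheme over an integral noetherian scheme $X$, let $U \subset X$ be open, and let $s \in G(U)$. Then there is an alteration $X' \to X$, finite if $G$ is finite, such that $s|_{U'}$ extends to an element of $G(X')$.
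\end{lemma}

\begin{proof}
If $U$ is empty, take $X' = X$. Otherwise, let $X'$ be the reduced closure of $s(U)$ in $G$. It is integral and proper over $X$, and finite over $X$ if $G$ is. Since $G \to X$ is separated, $s : U \to G \times_X U$ is a closed immersion, so $U' = s(U) \simeq U$. Thus $X' \to X$ is birational, and the inclusion $X' \to G$ extends $s|_{U'}$.
\end{proof}

We need two formal properties of cohomology. First, a class of positive degree vanishes on some fppf cover, since an injective resolution is exact as a complex of sheaves. Second, for open subschemes $U_1,U_2$ of a scheme, there is a Mayer--Vietoris exact sequence
\begin{equation}
\label{eq:mv}
\bigoplus_{i=1,2} H^{n-1}(U_i,G) \to H^{n-1}(U_1 \cap U_2,G) \xrightarrow{\ \delta\ } H^n(U_1 \cup U_2,G) \to \bigoplus_{i=1,2} H^n(U_i,G),
\end{equation}
compatible with pullback. It is obtained by applying $\Ext^*(-,G)$ to the exact sequence of free abelian sheaves
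\[ 0 \to \Z[U_1 \cap U_2] \to \Z[U_1] \oplus \Z[U_2] \to \Z[U_1 \cup U_2] \to 0. \]

To make the induction work, we allow the class to live on an open subscheme, while still asking for a cover of the whole scheme.

\begin{proposition}
\label{prop:main}
Let $G$ be a proper group scheme over an integral noetherian scheme $X$, let $U \subset X$ be open, and let $\alpha \in H^n(U,G)$ with $n > 0$. Then there is an alteration $X' \to X$, finite if $G$ is finite, such that $\alpha|_{U'} = 0$.
\end{proposition}

\begin{proof}
We use induction on $n$, for all $(X,G,U)$ at once, and we may suppose that $U$ is non-empty. In this proof a \emph{cover} is an alteration, required to be finite when we are treating finite $G$. Covers are closed under composition, so we are free to pull all the data back along a cover of $X$.

The class $\alpha$ vanishes on some $V$ that is faithfully flat and locally of finite presentation over $U$. By Lemma \ref{lem:refine}, we may therefore assume that
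\[ U = U_1 \cup \dots \cup U_r, \qquad U_i \text{ open}, \qquad \alpha|_{U_i} = 0. \]
If $r = 1$, we are done. Otherwise, \eqref{eq:mv} gives $\alpha|_{U_1 \cup U_2} = \delta(\beta)$ for some $\beta \in H^{n-1}(U_1 \cap U_2,G)$. If $n > 1$, the inductive hypothesis gives a cover $X' \to X$ that kills $\beta$. If $n = 1$, Lemma \ref{lem:extend} gives a cover $X' \to X$ such that the pullback of $\beta$ extends to $X'$, and in particular to $U'_1$. In both cases, the sequence \eqref{eq:mv} for $U'_1,U'_2$ shows that $\delta(\beta)$ pulls back to zero. Hence $\alpha$ vanishes on each of the $r-1$ open sets
\[ U'_1 \cup U'_2,\ U'_3,\ \dots,\ U'_r, \]
whose union is $U'$. After $r-1$ such steps, $\alpha$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite} and of the first assertion of Theorem \ref{thm:proper}]
Apply Proposition \ref{prop:main} to the restriction of the given class to each of the finitely many irreducible components $X$ of $S$, with its reduced structure and with $U = X$. Take for $T$ the disjoint union of the resulting schemes $X'$.
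\end{proof}

\begin{remark}
The proof shows that when $S$ is integral, the proper surjection in Theorem \ref{thm:proper} can be chosen to be an alteration. It is a composite of finite surjections and of birational maps obtained by taking closures of rational sections of $G$.
\end{remark}

\section{A torsor that survives all finite covers}
\label{sec:example}

It remains to prove the second assertion of Theorem \ref{thm:proper}. The strategy is that of \cite[\S 6]{Bhatt}, which builds on Raynaud's example \cite[Chapter XIII, 3.2]{Raynaud}: glue two trivial torsors over a double cover of the cone on an elliptic curve, and study finite covers by taking norms. Bhatt uses an \'etale double cover of the local scheme at the vertex, and argues with local fundamental groups. We use a ramified double cover of the whole cone, in which a general ruling lifts to an affine line through both points above the vertex. As in \cite[Example 4.6]{Bhatt}, maps to the elliptic curve are constant along such lines, and this replaces the fundamental groups.

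\subsection{Construction}
Let $E \subset \P^2_\C$ be the cubic $x^3 + y^3 = z^3$, with any choice of origin, and let
\[ S = \Spec\big( \C[x,y,t]/(x^3 + y^3 - (t^2-1)^3) \big). \]
As a polynomial in $x$, the equation is Eisenstein at the prime $y - (t^2-1)$ of $\C[y,t]$, so $S$ is integral. A singular point must have $x = y = 0$, so it is one of the two points $p_\pm = (0,0,\pm 1)$. A surface in $\A^3$ with isolated singularities is normal by Serre's criterion, so $S$ is normal.

Put $U_+ = S - \{p_-\}$ and $U_- = S - \{p_+\}$. The functions $x$, $y$, $t^2-1$ have no common zero on $U_+ \cap U_-$, and so define a map
\[ f = [x : y : t^2-1] : U_+ \cap U_- \to E. \]
Using \eqref{eq:mv} for the cover $S = U_+ \cup U_-$, we set $\alpha = \delta(f) \in H^1(S,E)$.

\subsection{Verification}
The following claim completes the proof of Theorem \ref{thm:proper}.

\begin{claim}
There is no finite surjection $\pi : T \to S$ with $\pi^*\alpha = 0$.
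\end{claim}

\begin{proof}
Suppose that $\pi$ is such a map. Choose a component of $T$ dominating $S$, and a finite Galois extension $L$ of $\C(S)$ containing its function field. Let $\Gamma$ be the Galois group and $d$ its order. The normalisation of $S$ in $L$ is finite over $S$ and maps to $T$, so we may assume that it equals $T$. Then $\calO(T)^\Gamma = \calO(S)$, as $S$ is normal. Consequently, every open $V \subset S$ is the quotient of $\pi^{-1}(V)$ by $\Gamma$ in the category of schemes \cite[Expos\'e V, \S 1]{SGA1}.

By \eqref{eq:mv}, there are maps $g_\pm : \pi^{-1}(U_\pm) \to E$ with $f \circ \pi = g_+ - g_-$ on the overlap. The sums $\sum_{\gamma \in \Gamma} g_\pm \circ \gamma$ are $\Gamma$-invariant, so they descend to maps $h_\pm : U_\pm \to E$, and
\[ d \cdot f = h_+ - h_- \quad \text{on } U_+ \cap U_-. \]
For complex numbers $a,b$ with $a^3 + b^3 = 1$, consider the curve
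\[ c : \A^1 \to S, \qquad c(t) = \big(a(t^2-1),\ b(t^2-1),\ t\big). \]
It satisfies $c(\pm 1) = p_\pm$ and $f(c(0)) = [a:b:1]$. The maps $h_\pm \circ c : \A^1 - \{\mp 1\} \to E$ are constant, since a rational curve cannot dominate $E$. Therefore
\[ d \cdot [a:b:1] = h_+(c(0)) - h_-(c(0)) = h_+(p_+) - h_-(p_-). \]
The right side does not depend on $(a,b)$. This is impossible, because there are infinitely many points $[a:b:1]$ on $E$, while multiplication by $d$ has finite fibres.
\end{proof}

\begin{remark}
The class $\alpha$ does vanish on the closure of the graph of $f$ in $S \times E$, where $f$ extends. This is the proper cover produced by one merging step in the proof of Proposition \ref{prop:main}.
\end{remark}

\end{document}
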